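# The Exponent of Hofstadter's Q-Recurrence with Weak Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofstadter's sequence fluctuates around $n/2$ with amplitude $n^\alpha$, where $\alpha=0.88(1)$ is known only from computer experiments. We add to each step of the recurrence an independent error of size $n^\beta$, with $\beta>0$ arbitrarily small. We prove that, with positive probability, the sequence is then defined for all $n$ and has the exponent
$$\alpha=\log_4(2+\sqrt2)=0.88577\ldots,$$
whatever the value of $\beta<\alpha$. For Gaussian initial blocks the probability tends to one. The rescaled fluctuations are locally Gaussian, with explicit correlations and a log-periodic variance. This yields a limit distribution, in general non-Gaussian, and the observed scaling law for differences, with decay length $2/\log2$. For the sequence without noise these values remain a conjecture.

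## 1 Introduction

Hofstadter [1] defined a sequence by $Q(1)=Q(2)=1$ and
$$Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)).$$
It is not known whether the recurrence can be continued for ever. Pinn [2] studied $S(n)=Q(n)-n/2$ numerically and made four observations.

- The terms form generations $[2^{k+1/2},2^{k+3/2})$, and most parents lie in the preceding generation.
- The standard deviation $M(k)$ of $S$ in generation $k$ grows like $2^{\alpha k}$, with $\alpha=0.88(1)$.
- $R(n)=S(n)/n^\alpha$ has a non-Gaussian density $p^*$.
- $R(n)-R(n-m)$ has the same density up to a scale factor $\lambda_m$, which approaches $\sqrt2$ with a decay length of about 3.

A 2026 note added to [3] gives $0.8834$ for the growth exponent at generation 25. In [4], Pinn reproduces anomalous growth in a continuous random-matrix model. We know of no earlier closed form for $\alpha$.

Rigorous work has dealt with more regular relatives. Examples are Tanny's monotone sequence [5], Fox's quasipolynomial solutions [6], and the recurrences of Deane and Gentile, which keep only one nested term [7]. Closest to our setting is Mantovanelli's recurrence, in which $(-1)^n$ is added at each step [8]. Cloitre [9] proved that its solution exists for all $n$ and deviates from $n/2$ by $O(n/\sqrt{\log n})$, an order that is sharp. That perturbation removes the chaos and the exponent with it.

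Here we use a perturbation that preserves both:
$$Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2))+e_n. \tag{1}$$
Small noise was used to make chaos tractable, for the standard map, by Blumenthal, Xue and Young [10].

From now on $\Lambda=2+\sqrt2$ and $\alpha=\log_4\Lambda$. Fix $0<\beta<\alpha$. We take $e_n=\xi_n+\eta_n+\zeta_n$, where all summands are independent integers and the three at time $n$ have a common law $\varphi_n$ with
$$\max_x\varphi_n(x)\le Cn^{-\beta},\qquad \varphi_n\{|x|>n^\beta\log^2n\}\le Cn^{-2}.$$
One example is the uniform law on the integers in $[-n^\beta,n^\beta]$. Another, with full support, makes $e_n$ the difference of two independent Poisson variables of mean $n^{2\beta}$.

We also consider random initial blocks. Fix $\tau\in(\beta,1)$ and Lipschitz functions $b_0,b_1$ on $[\frac14,1]$. Put $v=b_0^2+b_1^2$ and $r=b_0b_1$, and assume $v>0$ and
$$v(1)=3v(\tfrac12)-r(\tfrac12),\qquad r(1)=r(\tfrac12)-v(\tfrac12). \tag{2}$$
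A *Gaussian seed* of length $N$ takes $Q(m)$, for $N/4\le m\le N$, to be the integer nearest to
$$m/2+N^\tau\big(b_0(m/N)G_m+b_1(m/N)G_{m-1}\big),$$
with independent standard normal $G_m$. For $m<N/4$ it takes $Q(m)=\lceil m/2\rceil$. Condition (2) makes the covariance continuous where the recurrence takes over.

Finally, let $(Z_j)$ be the stationary centered Gaussian sequence with covariances
$$\rho_0=1,\qquad\rho_1=1-\sqrt2,\qquad\rho_m=-\tfrac12(\rho_{m-1}+\rho_{m-2})\quad(m\ge2).$$

**Theorem.** *Consider the following properties of a solution of (1).*

(i) *$Q(n)$ is defined for all $n$, and $S(n)=O(n^\alpha\log^2n)$.*

(ii) *There is a continuous function $\Phi>0$ on $(0,\infty)$ with $\Phi(2x)=\Phi(x)$ such that, for every $k$ and every continuous $f$ of polynomial growth,*
$$\frac1{\sqrt n}\sum_{n\le m<n+\sqrt n}f\big(R(m),\dots,R(m+k)\big)-\mathbb E f\big(\sqrt{\Phi(n)}\,(Z_0,\dots,Z_k)\big)\longrightarrow0 .$$

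*For a Gaussian seed, (i) and (ii) hold with probability tending to $1$ as $N\to\infty$. Moreover, uniformly on $[\frac12,1]$,*
$$N^{2\alpha-2\tau}\Phi(xN)=x^{-2\alpha}\,\frac{v(x)+(1-\sqrt2)\,r(x)}{4-2\sqrt2}+o(1). \tag{3}$$
*If the $\varphi_n$ have full support, (i) and (ii) hold with positive probability for $Q(1)=Q(2)=1$, and for any longer initial segment with $1\le Q(m)\le m$.*

The noise is asymptotically negligible compared with the fluctuations, and it affects neither $\alpha$ nor $\rho_m$. It is nevertheless essential to the proof, which does not cover $e_n=0$.

Section 2 computes the exponent. Sections 3–6 justify the computation by an induction over generations. Section 7 completes the proof and derives Pinn's four observations for (1).

## 2 Parents and Children: the Exponent $\alpha$

The mother of $n$ has the spot $m_n=n-Q(n-1)=(n+1)/2-S(n-1)$. The father of $n+1$ has the neighboring spot $m_n+1$. So each step reads one pair $U_m=(S(m),S(m+1))$, at the site $m=m_n$. Define the *reading*
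$$W_n=U_{m_n}+(\xi_n,\eta_{n+1}).$$
Then (1) becomes
$$S(n)+\tfrac12S(n-1)+\tfrac12S(n-2)=\tfrac34+W^1_n+W^2_{n-1}+\zeta_n. \tag{4}$$
The noise-free form of this identity appears in [4].

Write $(1+z/2+z^2/2)^{-1}=\sum_{j\ge0}h_jz^j$, with $h_j=0$ for $j<0$. Then
$$h_0=1,\quad h_1=-\tfrac12,\quad h_2=-\tfrac14,\quad\sum_jh_j=\tfrac12,\quad|h_j|\le\sqrt{8/7}\;2^{-j/2}.$$
Apart from the contributions of $\frac34+\zeta$ and an exponentially damped initial term,
$$U_n=\sum_{j\ge0}A_jW_{n+1-j},\qquad A_j=\begin{pmatrix}h_{j-1}&h_{j-2}\\h_j&h_{j-1}\end{pmatrix}. \tag{5}$$
Uncorrelated readings with covariance $\Sigma$ would thus produce pairs with covariance
$$\mathcal T\Sigma=\sum_jA_j\Sigma A_j^{T}.$$

To compute $\mathcal T$, put $d_i=\sum_jh_jh_{j+i}$. These numbers satisfy $d_{-i}=d_i$ and $d_i+\frac12d_{i-1}+\frac12d_{i-2}=\delta_{i0}$ for $i\ge0$. Hence $d_0=\frac32$ and $d_1=d_2=-\frac12$.

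Let $v$ be the mean of the diagonal entries of $\Sigma$ and $r$ its off-diagonal entry. The output has covariance $2vd_i+r(d_{i-1}+d_{i+1})$ at lag $i$. So $\mathcal T\Sigma$ has equal diagonal entries, and
$$\begin{pmatrix}v\\r\end{pmatrix}\longmapsto\begin{pmatrix}3&-1\\-1&1\end{pmatrix}\begin{pmatrix}v\\r\end{pmatrix}. \tag{6}$$
On symmetric matrices, $\mathcal T$ therefore has the eigenvalues $2+\sqrt2$, $2-\sqrt2$ and $0$. The leading eigenvector is
$$\Sigma_*=\begin{pmatrix}1&1-\sqrt2\\1-\sqrt2&1\end{pmatrix},$$
and it produces the lag covariances $\Lambda\rho_i$. Since parents sit near $n/2$, we expect the variance to grow by $\Lambda=2^{2\alpha}$ when $n$ doubles.

We use the norms
$$|\theta|_*^2=\theta^T\Sigma_*\theta,\qquad\|\Sigma\|=\max_{|\theta|_*=1}|\theta^T\Sigma\theta|.$$
The map $\Lambda^{-1}\mathcal T$ preserves order and fixes $\Sigma_*$, so it does not increase $\|\cdot\|$. The vectors $\theta_j=\Lambda^{-1/2}A_j^T\theta$ satisfy $\sum_j|\theta_j|_*^2=|\theta|_*^2$. Since $A_1$ and $A_2$ are invertible, each summand is at most a fixed fraction, less than one, of the total. Hence there is $q<1$ with
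$$\sum_j|\theta_j|_*^{5/2}\le q\,|\theta|_*^{5/2}. \tag{7}$$

The difficulty is that readings are not independent. The past determines where the next one is taken, and sites are read repeatedly.

## 3 Regular Generations

We start from a Gaussian seed. Put
$$\sigma_n=N^\tau(n/N)^\alpha,\qquad\varepsilon_n=n^{-\kappa},\qquad T_n=\lceil\log^5n\rceil.$$
We choose a large constant $D$, then a small $\kappa>0$, then $L=e^{200/\kappa}$, and finally $N$ large. In particular $\kappa$ is so small that $n^{-\beta/2}$, $n^\beta/\sigma_n$ and $\sigma_n/n$ are all $O(\varepsilon_n^{20})$.

We write $A\lesssim B$ or $A=\tilde O(B)$ for $|A|\le C(\log n)^CB$, uniformly in $n$ and $N$. *Negligible* means $O(n^{-A})$ for every $A$.

Condition each $G_m$ on $|G_m|\le\log N$, and each noise variable at a time $n>N$ on having size at most $n^\beta\log^2n$. This changes the law of the whole process by $o(1)$ in total variation. Let $\mathcal F_m$ be generated by the random inputs with index at most $m$.

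**Truncation.** Put $V_m=|U_m|_\infty/(\sigma_m\log^2m)$. Let $\tilde U_m=U_m$ if $V_m\le L$. Otherwise let $\tilde U_m$ be a point nearest to $0$ in the translate of $\mathbb Z^2$ containing $U_m$. We study the process that reads $\tilde U$ in place of $U$. We will show that, with high probability, no truncation ever occurs.

**The chain.** Given the pairs that it reads, the process is a Markov chain with state
$$X_n=(s,y)=\big(S(n)-\zeta_n,\;W_n^2+(m_n+1)/2-n/4\big).$$
From this state it draws $\zeta_n$, reads the site $a=n/2+1-s-\zeta_n$, and moves to
$$X_{n+1}=FX_n+W_{n+1}+\big(-\tfrac12\zeta_n,\ \tfrac34-\tfrac12\zeta_n\big),\qquad F=\begin{pmatrix}-1/2&1\\-1/2&0\end{pmatrix}. \tag{8}$$
Its output is
$$U_n=\big(s+\zeta_n,\ y-\tfrac12(s+\zeta_n)+W^1_{n+1}+\zeta_{n+1}\big). \tag{9}$$

The matrix $F$ is conjugate to $2^{-1/2}$ times a rotation. Call a state *admissible* if its length in the corresponding norm is at most $C'L\sigma_n\log^2n$. For a large constant $C'$, the state $X_{N+1}$ is admissible and (8) preserves admissibility. Thus the truncated process is defined for all $n$. It has $\tilde O(\sigma_n^2)$ states at time $n$ and reads only sites $n/2+O(\sigma_n\log^2n)$.

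**Local laws.** We attach a law $\pi_m$ to each $m\ge N/4$.

- For $m<N$, it is the law of the seed pair $U_m$.
- If $m>N+T_m$, call $m$ *dynamic*. Then $\pi_m$ is the law of $\tilde U_m$, given $\mathcal F_{0.6m}$, for the chain started in a fixed admissible state at time $m-T_m$.
- The remaining $\tilde O(1)$ sites are *exceptional*. For them $\pi_m$ is $\pi_{N-1}$ or $\pi_{N-2}$, according to parity.

Let $\mu_m$, $\Sigma_m$ and $\hat\pi_m$ be the mean, second-moment matrix and characteristic function of $U/\sigma_m$ under $\pi_m$. A *rounded Gaussian* is a Gaussian vector moved to the nearest point of the relevant translate of $\mathbb Z^2$. We cut it off at $\sigma_m\log^2m$, which is a negligible change. Let $\gamma_m$ be the rounded $\mathcal N(0,\sigma_m^2\Sigma_m)$.

Call $m$ *regular* if the following hold, with $\varepsilon=\varepsilon_m$. Conditions R0 and R1 apply only to dynamic $m$, and R7 only to $m\ge N$.

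- **R0.** $\mathbb P(V_m>L\mid\mathcal F_{0.6m})\le m^{-10}$.
- **R1.** Any two admissible states at time $m-T_m$ lead to laws of $X_m$ within $e^{-\log^2m}$ in total variation.
- **R2.** Both marginals of $\pi_m$ have atoms at most $(\log m)/\sigma_m$.
- **R3.** $\|\pi_m*(\varphi_j\otimes\varphi_{j+1})-\gamma_m\|_2\le\varepsilon/\sigma_m$ for $m\le j\le3m$.
- **R4.** $|\mu_m|_\infty\le\varepsilon^{17}$.
- **R5.** $|\hat\pi_m(\theta)-e^{-\theta^T\Sigma_m\theta/2}|\le\varepsilon^{15}+\varepsilon^2|\theta|_*^{5/2}$ for all $\theta$.
- **R6.** $\|\Sigma_m-\Sigma_{m'}\|\le\varepsilon^{16}\big(1+D(m-m')/\sigma_m\big)$ for $0\le m-m'\le\sigma_m\log^3m$.
- **R7.** $\|\Sigma_m-\Lambda^{-1}\mathcal T\Sigma_{\lfloor m/2\rfloor}\|\le\varepsilon^{15}$.

Regularity of $m$ is $\mathcal F_{0.6m}$-measurable. Seed sites and exceptional sites are regular, because their laws are rounded Gaussians with a Lipschitz covariance profile. At the exceptional sites, R7 follows from (2) and (6).

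The errors in R7 are summable along $m,\lfloor m/2\rfloor,\dots$ So, as long as regularity holds, $\Sigma_m$ lies between two positive multiples of $\Sigma_*$ that depend only on the seed profile.

## 4 Reading the Previous Generation

In this section $n$ is dynamic, all $m\le0.6n$ are regular, and probabilities are conditional on $\mathcal F_{0.4n}$. Write $\sigma,\Sigma,\varepsilon$ for the values at $\lfloor n/2\rfloor$, and put $t=\lceil\log^2n\rceil$.

We consider times within $T_n$ of $n$. The sites that can be read then form an interval $I$ of length $O(\sigma\log^2n)$. We call $(\tilde U_a)_{a\in I}$ the *environment*.

**Lemma 1.** *Cut $[0.45n,0.55n]$ into blocks of length $\ell=\lceil\log^6n\rceil$. Up to a negligible error in total variation, there are independent variables $\omega_i$ such that the values of $S$ in block $i$ are functions of $\omega_{i-1}$ and $\omega_i$. Each non-exceptional $\tilde U_a$ has law $\pi_a$, up to a negligible error.*

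*Proof.* We couple all starting states at once, as in [12]. In a block after time $N$, let $\omega_i$ assign to every admissible starting state a trajectory through the block, with the correct law. By R1, and because there are only polynomially many states, the endpoint laws have a common part whose mass is $1$ minus a negligible amount. We can therefore make all endpoints coincide, except with negligible probability.

Now start block $i$ at the endpoint that $\omega_{i-1}$ assigns to a fixed state. The marginals are as stated by R1. In seed blocks let $\omega_i$ consist of the $G_m$. If necessary put a block boundary at $N$; the next block starts from the last seed values and fresh noise. ∎

We use this representation whenever we bound the probability of an event in the environment. Pairs at mutual distances at least $4\ell$ are then independent.

We compare two chains. The *quenched* chain reads the actual environment. The *annealed* chain, on reaching site $a$ at time $j$, draws its reading afresh from $\nu_a=\pi_a*(\varphi_j\otimes\varphi_{j+1})$.

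Let $\gamma$ be the rounded $\mathcal N(0,\sigma^2\Sigma)$, on the lattice of the site being read. For $a\in I$, R6 gives $\|\Sigma_a-\Sigma\|\lesssim\varepsilon^{16}$. Hence R3 and R5 give
$$\|\nu_a-\gamma\|_2\lesssim\varepsilon/\sigma,\qquad\|\nu_a-\gamma\|_1\lesssim\varepsilon,\qquad|\hat\nu_a(\theta)-\hat\gamma(\theta)|\lesssim\varepsilon^2(1+|\theta|^{5/2}), \tag{10}$$
where the characteristic functions refer to readings divided by $\sigma$.

Let $K_j$ map the law of $X_j$ to that of $X_{j+1}$ in the quenched chain. Let $H_j$ map it to the law of $U_j$ convolved with $\varphi_{j'}\otimes\varphi_{j'+1}$, for any $n\le j'\le3n$. Bars denote the annealed operators.

**Lemma 2.** *Except with negligible probability, all the operators $K_j-\bar K_j$ and $H_j-\bar H_j$ have norm $\tilde O(\varepsilon^{20})$ on $\ell^2$.*

*Proof.* We use the matrix Bernstein inequality [11, Theorem 1.6]. Let $Y_a$ be independent centered $k_1\times k_2$ matrices of norm at most $b$, and suppose that $\sum\mathbb EY_aY_a^*$ and $\sum\mathbb EY_a^*Y_a$ have norm at most $w$. Then
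$$\mathbb P\Big(\Big\|\sum Y_a\Big\|\ge x\Big)\le(k_1+k_2)\exp\Big(-\frac{x^2}{2w+2bx/3}\Big).$$

Omit from $K_j$ the convolution with the law of $\xi$, which is a contraction. By (8), what remains is $\sum_{a\in I}B_a$, with
$$(B_af)(s',y')=u_a(y')\sum_sp_a(s)f(s,s'-c_a).$$
Here $p_a(s)=\varphi_j(j/2+1-s-a)$, and the shift $c_a$ depends on $\tilde U_a^1$. The vector $u_a$ is the law of $\eta$ translated by $\tilde U_a^2+a/2$ plus a constant.

We have $\|u_a\|_2^2,\|p_a\|_2^2\le Cn^{-\beta}$. Hence $\|B_a\|\le Cn^{-\beta}$ and
$$B_a^*B_a\le Cn^{-\beta}\,p_ap_a^T\otimes\mathrm{Id},\qquad B_aB_a^*\le Cn^{-\beta}\,u_au_a^T\otimes\mathrm{Id}.$$
Since convolution with a probability law is a contraction, $\|\sum p_ap_a^T\|\le1$. For the same reason $\|\sum\mathbb Eu_au_a^T\|$ is at most the largest expected number of sites with a given translation. This is $\tilde O(1)$ by R2.

Apply Bernstein's inequality to $B_a-\mathbb EB_a$ in each residue class modulo $4\ell$, omitting the exceptional sites. The sum has norm $\tilde O(n^{-\beta/2})$ except with negligible probability. The exceptional sites contribute $\tilde O(n^{-\beta})$.

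By (9), $H_j$ has the same form after the noise in the second coordinate is omitted. In this case $u_a$ is a noise law translated by $j/2+1-a$, so $\|\sum u_au_a^T\|\le1$. The same proof applies, and we take a union bound over $j$ and $j'$. ∎

The representation of $H_j$ also shows that $\|\bar H_j\|_{2\to2}\le1$. More generally, if the law $\nu_a$ in $\bar H_j$ is replaced by a signed measure of $\ell^1$ norm at most $x$, the resulting operator has norm at most $x$.

By (10), $\|\bar K_j\|_{1\to2}\lesssim1/\sigma$. The quenched laws $P_j$ therefore obey
$$\|P_{j+1}\|_2\le\tilde O(1/\sigma)+\tilde O(\varepsilon^{20})\|P_j\|_2 .$$
After $t$ steps from any admissible state, $\|P_j\|_2\lesssim1/\sigma$. From then on $(K_j-\bar K_j)P_j$ has $\ell^2$ norm $\tilde O(\varepsilon^{20}/\sigma)$, and hence $\ell^1$ norm $\tilde O(\varepsilon^{20})$. Telescoping gives the following.

**Comparison.** *After $t$ quenched steps, the next $O(t)$ steps may be replaced by annealed ones. The resulting law of $X_j$, or of the output of $H_j$, changes by $\tilde O(\varepsilon^{20})$ in $\ell^1$ and by $\tilde O(\varepsilon^{20}/\sigma)$ in $\ell^2$.*

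This remains true if the paths are weighted by $\prod_jf_j(X_j)$ with $|f_j|\le1$, since the weighted quenched measures are dominated by $P_j$.

Put $\tilde V_a=V_a$ if $V_a\le L$, and $\tilde V_a=0$ otherwise.

**Lemma 3.** *Except with negligible probability, the quenched chain has the following properties from every admissible state.*

(a) *After $t$ steps, $S(j)$ has atoms at most $C/\sigma$.*

(b) *The next site $a$ to be read has $\tilde V_a>1$ with probability $\tilde O(\varepsilon)$.*

*Proof.* (a) Fix the starting state and a target value. Let $p$ be the quenched probability of that value. Then $\mathbb Ep^t$ is the probability that $t$ copies of the chain, with independent noise and a common environment, all attain it.

Run the copies one after another, revealing the $\omega_i$ only as they are needed. Call a site *old* if it is exceptional or depends on a revealed $\omega_i$, and *new* otherwise. There are always $\tilde O(1)$ old sites. Given the past, a reading at a new site has law $\nu_a$.

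Because of $\zeta$, the next site is always old with conditional probability $\tilde O(n^{-\beta})$. After a new reading, R2 improves this to $\tilde O(1/\sigma)$. If the last site of a copy is old, then either all its sites are old or some new site is followed by an old one. So the last site is old with probability $\tilde O(1/\sigma)$.

We now bound the chance that one copy attains the target, given the earlier copies.

- If its last site is old, the final $\zeta$ must take a specified value. This contributes $\tilde O(n^{-\beta}/\sigma)$.
- If the last site is new and the preceding one is old, R2 again gives $\tilde O(n^{-\beta}/\sigma)$.
- If both are new, we bound the probability by that for two annealed readings. Replace the law of the first by $\gamma$, at a cost $\tilde O(\varepsilon/\sigma)$ by (10) and R2. Its first coordinate $u^1$ determines the last site, given the noise. Its second coordinate $u^2$ enters $S(j)$ additively. The probability is therefore at most $\sum_{u^1}\max_{u^2}\gamma(u^1,u^2)\le C/\sigma$.

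Thus $\mathbb Ep^t\le(C/\sigma)^t$, and $\mathbb P(p>2C/\sigma)\le2^{-t}$. A union bound over states, times and targets proves (a).

(b) By (10), the sum $\sum_ap_a(s)\mathbf 1\{\tilde V_a>1\}$ has mean $\tilde O(\varepsilon)$. Also $\sum_ap_a(s)^2\le Cn^{-\beta}$. Apply Hoeffding's inequality in each residue class modulo $4\ell$. ∎

Let $\mathcal G_n$ be the event that all $m\le0.6n$ are regular and that the conclusions of Lemmas 2 and 3 hold for every dynamic index up to $n$. These events decrease with $n$, and $\mathcal G_n\in\mathcal F_{0.6n}$.

## 5 Rescaling from One Generation to the Next

**Lemma 4.** *Let $n$ be dynamic. Suppose that $\mathcal G_n$ holds, that all $m<n$ are regular, and that R0 holds for $n$. Then $n$ is regular.*

*Proof.* **Gaussian approximation and R1.** By (10), the annealed readings can be coupled to independent $\mathcal N(0,\sigma^2\Sigma)$ vectors. Each then differs from its partner by at most $1$ with probability $1-\tilde O(\varepsilon)$.

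After $t$ steps of (8), the state is thus, with probability $1-\tilde O(\varepsilon)$, within $\tilde O(n^\beta)$ of a Gaussian vector with covariance
$$\sigma^2\Sigma^X,\qquad\Sigma^X=\sum_{i\ge0}F^i\Sigma(F^i)^T.$$
One further Gaussian reading turns this displacement into an error $\tilde O(\varepsilon^{20})$ in total variation. Consequently,
$$\text{after more than $t$ annealed steps, the law of }X_j\text{ is within }\tilde O(\varepsilon)\text{ of the rounded }\mathcal N(0,\sigma^2\Sigma^X). \tag{11}$$
By the Comparison, the same holds after $4t$ quenched steps from any admissible state. Every $4t$ steps therefore contract total variation by at least $\frac12$, and R1 follows. This part of the proof uses only $\mathcal G_n$.

By R0 and R1, truncation changes $\pi_n$ by $O(n^{-10})$. So R2 follows from Lemma 3(a). For the remaining conditions, the Comparison lets us take the last $3t$ steps to be annealed. We use (5) with $j<t$, whose error is $\tilde O(n^\beta)$.

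By (11), each of the last $t$ sites has a law within $\tilde O(\varepsilon)$ of one and the same law $\chi$. This is a rounded Gaussian centered at $n/2$, of width comparable to $\sigma$.

**R4.** Put $\bar\mu=\sum_a\chi(a)\mu_a$. Each of the last $t$ readings has mean $\sigma(\bar\mu+\tilde O(\varepsilon^{18}))$. Every entry of $\sum_jA_j$ equals $\frac12$, and $\sigma_n/\sigma=\sqrt\Lambda+O(1/n)$. Hence
$$|\mu_n|_\infty\le(\Lambda^{-1/2}+o(1))\,\varepsilon^{17}\le\varepsilon_n^{17}$$
for small $\kappa$.

**R7 and R6.** The conditional mean of each reading is $\tilde O(\sigma\varepsilon^{17})$. So products of different readings have expectation $\tilde O(\sigma^2\varepsilon^{17})$. The matrices $\Sigma_a$ vary by $\tilde O(\varepsilon^{16})$ on $I$, and the laws of the sites differ from $\chi$ by $\tilde O(\varepsilon)$. Therefore
$$\Sigma_n=\Lambda^{-1}\mathcal T\Big(\sum_a\chi(a)\Sigma_a\Big)+\tilde O(\varepsilon^{17}). \tag{12}$$
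In particular $\Sigma_n=\Lambda^{-1}\mathcal T\Sigma+\tilde O(\varepsilon^{16})$, which gives R7.

For R6, first let $n'$ be dynamic, with $0\le n-n'\le\sigma_n\log^3n$. Formula (12) holds for $n'$ with $\chi$ translated by $(n'-n)/2$. The change of width is absorbed by the error term. Since $\sqrt\Lambda<2$, any two sites occurring in these averages are close enough for R6 to apply.

For $|\theta|_*=1$, the function $f(a)=\theta^T\Sigma_a\theta$ thus satisfies
$$|f(a)-f(a')|\le w(1+D|a-a'|/\sigma),\qquad w=(1+o(1))\varepsilon^{16}.$$
Put $f_1(a)=\min_{a'}\big(f(a')+wD|a-a'|/\sigma\big)$. This function has Lipschitz constant $wD/\sigma$, and $0\le f-f_1\le w$. Translating $\chi$ by $x$ changes the average of $f_1$ by at most $wD|x|/\sigma$. It changes the average of $f-f_1$ by at most $C_0w|x|/\sigma$, where $C_0$ depends only on the seed profile. Hence
$$\|\Sigma_n-\Sigma_{n'}\|\le(1+o(1))\,2^{16\kappa}\,\frac{\sqrt\Lambda}2\,(D+C_0)\,\varepsilon_n^{16}\,\frac{n-n'}{\sigma_n}+\tilde O(\varepsilon^{17}).$$
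This gives R6 for large $D$ and small $\kappa$.

If $n'$ is not dynamic, then $n=N+\tilde O(\sigma)$. In this case (12), (2) and the Lipschitz property of the seed give $\Sigma_n=\Sigma_{n'}+\tilde O(\varepsilon^{17})$ directly.

**R5.** This is a contraction argument of the kind used for recursive distributions [13]. The bound is trivial for $|\theta|_*>1/\varepsilon_n$.

For $|\theta|_*\le\varepsilon^5$, Taylor's formula bounds the difference by $C|\theta||\mu_n|+\tilde O(|\theta|^3)$. This suffices because $|\theta|^3\lesssim\varepsilon^{5/2}|\theta|^{5/2}$.

In the remaining range, use Lindeberg's method: replace the readings in (5) by independent Gaussians one at a time, beginning with the latest. The bound R5 for the previous generation is uniform in the site, so it applies conditionally on the past. By (7), the total error is at most
$$\tilde O(\varepsilon^{15})+(q+o(1))\,\varepsilon^2|\theta|_*^{5/2}.$$
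This includes the change of covariance from $\Lambda^{-1}\mathcal T\Sigma$ to $\Sigma_n$. Since $\varepsilon^2|\theta|_*^{5/2}\ge\varepsilon^{14.5}$, R5 follows if $2^{2\kappa}q<1$.

The same replacement in (8) shows that the characteristic function of $X_{n-2}/\sigma$ is within $\tilde O(\varepsilon^2)(1+|\theta|^{5/2})$ of that of $\mathcal N(0,\Sigma^X)$.

**R3.** We must estimate $\bar H_n\bar K_{n-1}\bar K_{n-2}P$, where $P$ is the law of $X_{n-2}$. In each of the three readings write $\nu_a=\gamma+\Delta_a$, and expand.

Estimate the first operator from $\ell^1$ to $\ell^1$, the second from $\ell^1$ to $\ell^2$, and the third from $\ell^2$ to $\ell^2$. By (10) and the remark after Lemma 2, terms with at least two factors $\Delta$ have $\ell^2$ norm $\tilde O(\varepsilon^2/\sigma)$.

For the other terms, call $f(u)=c\,e^{-|Bu-u_0|^2}$ a *bell function* if $c$ and the matrix $B$ are bounded. Such an $f$ is a bounded multiple of a Gaussian average of plane waves, whose frequencies have bounded moments. So (10) gives, uniformly in $u_0$,
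$$\Big|\sum_uf(u/\sigma)\Delta_a(u)\Big|\lesssim\varepsilon^2. \tag{13}$$

Condition on the variables $\zeta$ and on the final added noise, which only produce translations. Measure all coordinates in units of $\sigma$. Let $g$ be the density of $\mathcal N(0,\Sigma)$ and $g_1$ its first marginal. Replacing the rounded Gaussians by their densities costs $\tilde O(\sigma^{-3})$ at each output point $z$. Suppressing the translations, we treat the three terms with a single factor $\Delta_a(u)$.

- *First reading.* Given $X_{n-2}$, the site is fixed. The two later readings make the output a nondegenerate Gaussian with mean affine in $u$. Its mass at $z$ is $\sigma^{-2}$ times a bell function of $u$.
- *Second reading.* Given $X_{n-2}$, the first coordinate $s$ of $X_{n-1}$ fixes the site. By (8) and (9), each of the $\tilde O(\sigma)$ values of $s$ contributes
$$\sigma^{-3}\,g\big((s,\,z_1+s/2-u_1)-FX_{n-2}\big)\;g_1(z_2+z_1/2+s/2-u_2).$$
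This is $\sigma^{-3}$ times a bell function of $u$.
- *Third reading.* The site is fixed by $z_1$. Given $X_{n-1}$, the mass is $\sigma^{-2}g\big((z_1,\,z_2+z_1/2-u_1)-FX_{n-1}\big)$.

By (13), each of these terms is $\tilde O(\varepsilon^2/\sigma^2)$ at every $z$.

The term without $\Delta$ is $\sigma^{-2}$ times the expectation of a bell function of $X_{n-2}$. Removing the translations changes this expectation by $\tilde O(\varepsilon^{20})$. Replacing $X_{n-2}$ by $\mathcal N(0,\Sigma^X)$ changes it by $\tilde O(\varepsilon^2)$, by the estimate following R5. What remains is the density of $\mathcal N(0,\mathcal T\Sigma)$.

There are $\tilde O(\sigma^2)$ output points. The total $\ell^2$ distance from $\gamma_n$ is therefore $\tilde O(\varepsilon^2/\sigma)$, which is less than $\varepsilon_n/\sigma_n$. ∎

## 6 Large Excursions

It remains to establish R0. A single large reading is amplified by at most $\frac32$, which is less than the growth $\sqrt\Lambda$ of the typical amplitude. To keep up with that growth, a large excursion needs two large readings close together in time.

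**Lemma 5.** *For $1\le z\le L$,*
$$\mathbb P(\mathcal G_n,\ V_n>z)\le q_n(z):=n^{-\kappa/2-(\kappa/10)\log z}.$$

*Proof.* We use induction on $n$. For $n\le3N/2$ only seed values are read, so $S(n)=O(N^\tau\log N)$ and $V_n<1$.

Let $n>3N/2$. The Gaussian approximation in Section 5 gives $\mathbb P(\mathcal G_n,V_n>1)\lesssim n^{-\kappa}$. This settles $z\le50$, since $(\log50)/10<0.4$.

Let $z>50$. In either row of (5), the $j$-th most recent reading relevant to that row has weight at most $|h_j|+|h_{j-1}|$. After normalization the weights are $k_j=(|h_j|+|h_{j-1}|)/\sqrt\Lambda$. The bounds on $h_j$ in Section 2 give
$$\max_jk_j<0.82,\qquad\sum_jk_j<4.$$
Since $0.82\cdot1.1+4/50<1$, the event $V_n>z$ forces one of two things among the last $t+1$ readings. Either one has $\tilde V_a>1.1z$, or two have $\tilde V_a>z/50$.

Condition on $\mathcal F_{0.6n}$. On $\mathcal G_n$, Lemma 3(a) shows that a given one of these readings is taken at a given site with probability $O(1/\sigma)$. Sum over the $\tilde O(\sigma)$ sites, and use $\mathcal G_n\subset\mathcal G_a$ and the induction hypothesis. The probability that $\mathcal G_n$ holds and this reading has $\tilde V_a>x$ is then $\tilde O(q_n(x))$ for $1\le x\le L$. For $x>L$ it is zero.

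By Lemma 3(b), any later reading has $\tilde V_a>1$ with conditional probability $\tilde O(n^{-\kappa})$. Hence
$$\mathbb P(\mathcal G_n,V_n>z)\lesssim q_n(1.1z)+n^{-\kappa}q_n(z/50)\le q_n(z)\big(n^{-(\kappa/10)\log1.1}+n^{-0.6\kappa}\big).$$
The last factor absorbs the logarithms when $N$ is large. ∎

With $L=e^{200/\kappa}$ we get $\mathbb P(\mathcal G_n,V_n>L)\le n^{-20}$. By Markov's inequality, the probability that $\mathcal G_n$ holds and R0 fails at $n$ is at most $n^{-10}$.

Consider the first $n$ at which $\mathcal G_n$ fails, or $n$ is not regular, or $V_n>L$. By Lemmas 2–5, any given $n$ is this first index with probability $O(n^{-10})$. So with probability $1-o(1)$ there is no such index. On this event, which we call $\mathcal G$, the truncated process solves (1). This proves (i) for Gaussian seeds.

## 7 Statistical Distribution Functions

**The profile.** By (6), the powers of $\Lambda^{-1}\mathcal T$ converge geometrically to a projection onto $\Sigma_*$. Together with R7, this shows that on $\mathcal G$
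$$\Sigma_{\lfloor2^kx\rfloor}\longrightarrow\Phi_0(x)\Sigma_*,$$
uniformly on compact subsets of $(0,\infty)$. The function $\Phi_0$ is positive and satisfies $\Phi_0(2x)=\Phi_0(x)$. It is continuous, since by R6 the jumps of the approximating step functions tend uniformly to zero.

Put $\Phi=N^{2\tau-2\alpha}\Phi_0$. The errors in R7 sum to $O(N^{-15\kappa})$. The matrix in (6) is symmetric, so the projection onto $(1,1-\sqrt2)$ is orthogonal. This gives (3).

**Proof of (ii).** Use the Comparison with exponential weights, and then couple the annealed readings to Gaussians. This shows that the conditional characteristic function of $(R(m),\dots,R(m+k))$, given the sites it can read, differs by $o(1)$ from that of $\sqrt{\Phi(m)}(Z_0,\dots,Z_k)$. Each coordinate is $\tilde O(1)$ and can be coupled to a Gaussian with failure probability $\tilde O(\varepsilon_m)$. Hence all conditional moments stay bounded.

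Apply Lemma 1 at index $2n$. Conditionally on $\mathcal F_{0.8n}$, the values in $[n,n+\sqrt n+k]$ have dependence range $\tilde O(1)$, up to a negligible error. Take $f$ to be a plane wave with rational frequency or an even power of the norm. By Hoeffding's inequality, the average in (ii) is within $n^{-1/5}$ of its conditional mean, except with negligible probability.

The Borel–Cantelli lemma applies to this countable family of functions. Convergence of characteristic functions and boundedness of moments then give (ii) for all $f$, almost surely on $\mathcal G$.

**Hofstadter's initial values.** Take $N$ large, with $N/4$ beyond the given initial segment. Some realization of the seed leads to (i) and (ii) with positive probability, without any site below $N/4$ being read.

Extend the given segment to a block of length $N$ that satisfies $1\le Q(m)\le m$ and agrees with this seed from $N/4$ on. These inequalities keep both parent spots in range. Noise with full support therefore produces the block with positive probability, and the later noise is independent of it. This completes the proof of the Theorem. ∎

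Write $\langle\cdot\rangle$ for the average over $u\in[\sqrt2,2\sqrt2]$.

**Corollary.** *Whenever (i) and (ii) hold, so do the following.*

1. *All but a fraction $O(k^22^{-(1-\alpha)k})$ of generation $k$ have both parents in generation $k-1$.*
2. *$M(k)^2\sim\langle u^{2\alpha}\Phi(u)\rangle\,(2+\sqrt2)^k$.*
3. *The distribution of $R(n)$ over generation $k$ converges to the law with density*
$$p^*(x)=\Big\langle(2\pi\Phi(u))^{-1/2}\,e^{-x^2/(2\Phi(u))}\Big\rangle .$$
*It is Gaussian only if $\Phi$ is constant.*
4. *For $m\ge1$, the distribution of $R(n)-R(n-m)$ converges to the law with density $\lambda_m^{-1}p^*(x/\lambda_m)$, where*
$$\lambda_m^2=2-2\rho_m .$$
*In particular $\lambda_1^2=2\sqrt2$ and $\limsup_m|\lambda_m^2-2|^{1/m}=2^{-1/2}$.*

*Proof.* By (i), the parent spots are $n/2+O(n^\alpha\log^2n)$, which gives statement 1. For the others, divide a generation into windows as in (ii) and pass to Riemann sums.

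The kurtosis of $p^*$ is $3\langle\Phi^2\rangle/\langle\Phi\rangle^2$, which exceeds $3$ unless $\Phi$ is constant. The variable $Z_m-Z_0$ is Gaussian with variance $2-2\rho_m$, and this factor does not depend on $u$. Finally, both characteristic roots of the recurrence for $\rho_m$ have modulus $2^{-1/2}$. ∎

By (3), nonconstant profiles do occur. The shape of $p^*$ thus depends on the initial data, while $\alpha$ and $\lambda_m$ do not.

Statement 4 also explains why differences reproduce $p^*$ rather than its self-convolution, a fact stressed in [2]. Nearby terms share the same local variance, even when their correlation is close to zero.

If $\Phi$ has a single quadratic maximum per period, Laplace's method gives $p^*(x)\sim c|x|^{-1}e^{-x^2/(2\max\Phi)}$. This is the erfc-type tail fitted in [2]. We have not proved that the maximum is of this kind.

## 8 Conclusions

With noise of arbitrarily small polynomial size, Hofstadter's recurrence has solutions that exist for ever and show the generations, anomalous growth and distributional scaling found in [2]. The constants are exact and contain no fitted parameter.

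| Quantity | Measured without noise | Proved for (1) |
|---|---|---|
| $\alpha$ | $0.88(1)$ [2]; $0.8834$ at generation 25 [3] | $\log_4(2+\sqrt2)=0.88577\ldots$ |
| $\lim\lambda_m$ | $\sqrt2$ [2] | $\sqrt2$ |
| Decay length of $\lambda_m^2-2$ | about $3$ [2] | $2/\log2=2.885\ldots$ |

The exponent comes from the two-by-two matrix (6). Its coupling of $v$ and $r$ reflects the fact that the mother of one term and the father of the next are neighbors.

The agreement with the data suggests that Hofstadter's own sequence has the same constants. Proving this would require a deterministic replacement for the estimates of Section 4, and that problem remains open.
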